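\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Scale-by-scale homogenization in reverse]{A Critical Drift-Diffusion Equation:
Scale-by-Scale Homogenization in Reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a diffusion in a scaling-critical, divergence-free Gaussian drift on $\mathbb{R}^n$, Morfe,
Otto, and Wagner showed that the dependence of the expected position on the starting point is
described by a geometric Brownian motion on $\textbf{SL}(n)$. We give a short, self-contained
proof, with the same coupling and the same error bound, and without their smallness assumption on
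the P\'eclet number. The idea is to switch on the Fourier modes of the drift from the largest
length scale down to the smallest. In this order, neither a stream matrix nor a flux corrector is
needed: The argument consists of It\^o's isometry, one identity of vector calculus, and an energy
estimate. Their intermittency theorem follows in a few lines, in every dimension $n\ge 2$.
\end{abstract}

\maketitle

\subsection{The drift $b$ and the expected position $u$}\label{ss:X}
Let $n\ge2$ and $\varepsilon>0$. We study the process
\begin{align}\label{sde}
dX=b(X_t)dt+\sqrt2\,dW
\end{align}
in $\mathbb{R}^n$, where $W$ is a standard Brownian motion and $b$ is an independent, centered,
stationary Gaussian vector field. The Fourier transform of the covariance of $b$ is the multiple
of $I(|k|\le1)|k|^{2-n}(\id-\frac{k\otimes k}{|k|^2})$ for which
$\E|b|^2=\frac n4\varepsilon^2$. Thus $b$ is smooth and divergence-free, and $\varepsilon$ is the
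P\'eclet number. In the polar coordinates $k=\theta/L$ this reads
\begin{align}\label{cov}
\begin{split}
\E\, b(x)\otimes b(y)&=\frac{\varepsilon^2}{2}\int_1^\infty\frac{dL}{L^3}\,
K\Big(\frac{x-y}{L}\Big),\\
\text{where}\quad K(z)&:=\frac{n}{n-1}\fint_{\mathbb{S}^{n-1}}d\theta\,
(\id-\theta\otimes\theta)\cos(\theta\cdot z).
\end{split}
\end{align}
We write $b_L$ for the part of $b$ with wave numbers $|k|>1/L$. The process
$[1,\infty)\ni L\mapsto b_L$ has independent increments, and the covariance of an increment is
obtained by restricting the integral in \eqref{cov} to the corresponding interval.

\medskip

This ensemble makes $X$ barely superdiffusive, with a diffusivity at time $t$ of the order of
\begin{align}\label{lambda}
\lambda(t):=\sqrt{1+\tfrac{\varepsilon^2}{2}\ln(1+t)};
\qquad\text{we also set}\qquad \tau(t):=\ln\lambda(t).
\end{align}
For $n=2$, T\'oth and Valk\'o \cite{TV} proved superdiffusive bounds, and Cannizzaro,
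Haunschmid-Sibitz, and Toninelli \cite{CHT} found the rate up to powers of $\ln\ln t$.
Chatzigeorgiou, Morfe, Otto, and Wang \cite{CMOW} removed these corrections by homogenizing one
scale at a time. Armstrong, Bou-Rabee, and Kuusi \cite{ABK} proved a quenched invariance
principle in all dimensions. None of these results is used below.

\medskip

Our object is the average $u(x,t)$, over $W$ only, of the position $X_t$ of the particle started
at $x$. It solves\footnote{We sum over repeated indices. As in \cite{MOW}, the gradient of a
vector field $\phi$ is the matrix $(\nabla\phi)_{ij}=\partial_i\phi_j$, and $F^\dagger$ is the
transpose of $F$. Matrices and tensors carry the Frobenius norm. We write $\lesssim$ for an
inequality up to a constant that depends only on $n$.}
\begin{align}\label{pde}
\partial_tu=\mathcal{L}u,\quad u(x,0)=x,\qquad\text{where}\quad
\mathcal{L}:=\Delta+b\cdot\nabla .
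\end{align}

\subsection{The geometric Brownian motion $F$ and the main result}\label{ss:F}
Morfe, Otto, and Wagner \cite[Lemma 7]{MOW} associate to $b$ the matrix-valued process
\begin{align}\label{B}
B_\tau:=\int_1^L\frac{\ell^2}{\lambda(\ell^2-1)}\,\nabla db_\ell(0),
\qquad\text{where}\quad\tau=\tau(L^2-1).
\end{align}

\begin{lemma}\label{L:B}
The process $B$ is a Brownian motion on $\mathfrak{sl}(n)$. Its law is invariant under
conjugation by $\textbf{O}(n)$, and $\E B_\tau B_\tau=0$, $\E B_\tau B_\tau^\dagger=\tau\,\id$.
\end{lemma}

These are the properties by which \cite{MOW} singles out the law of $B$. Define
$F_{\tau_*,\tau}$ by
\begin{align}\label{F}
dF_{\tau_*,\cdot}=F_{\tau_*,\tau}\circ dB\quad\text{for }\tau>\tau_*,\qquad
F_{\tau_*,\tau}=\id\quad\text{for }\tau\le\tau_*.
\end{align}
Since $B$ is trace-free, $F$ takes values in $\textbf{SL}(n)$. Since $\E B_\tau B_\tau=0$, the
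Stratonovich equation \eqref{F} may also be read as an It\^o equation. The purpose of this paper
is a short proof of the following theorem, which for $\varepsilon\ll1$ is the main result of
\cite{MOW} (Theorem 2 there; see \cite{MOW2d} for $n=2$).

\begin{theorem}\label{T:main}
With the coupling \eqref{B}, for all $\varepsilon>0$, $x\neq0$, and $T>0$,
\begin{align}\label{main}
\E\fint_0^Tdt\,\frac{1}{|x|^2}
\big|u(x,t)-u(0,t)-F^\dagger_{\tau(|x|^2),\tau(T)}x\big|^2
\lesssim\varepsilon^2\,\E|F_{0,\tau(T)}|^2=n\varepsilon^2\lambda(T).
\end{align}
\end{theorem}

\subsection{Intermittent behavior of $u$}\label{ss:inter}
The second result of \cite{MOW} (Theorem 3 there) is that the increments of $u$ are intermittent.
We recover it as well.

\begin{theorem}\label{T:inter}
For $x\ne0$ and $T>0$ let
\begin{align*}
Z:=\fint_0^Tdt\,\frac{|u(x,t)-u(0,t)|^2}{|x|^2}
\qquad\text{and}\qquad r:=\max\Big\{1,\frac{\lambda(T)}{\lambda(|x|^2)}\Big\}.
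\end{align*}
If $\varepsilon^2\lambda(|x|^2)$ is smaller than a constant depending only on $n$, then for all
$1\le p<\infty$,
\begin{align}\label{inter}
\Big|\frac{\E Z}{r}-1\Big|\lesssim\varepsilon\sqrt{\lambda(|x|^2)}
\qquad\text{and}\qquad
\E Z^p\ge4^{-p}\,r^{1+\frac{n+4}{n+2}(p-1)}.
\end{align}
\end{theorem}

The deduction from Theorem \ref{T:main} in \cite{MOW} goes through a tail bound for the Frobenius
norm of $F$, which for $n>2$ was supplied later by Kuzgun, Otto, and Wagner \cite{KOW}. We use
the same reasoning, but apply it to the length of the single vector $F^\dagger x$. This length is
exactly log-normal, a classical feature of isotropic flows \cite{BH,LJ} that we reprove in Lemma
\ref{L:lognormal}.

\subsection{Strategy of proof}\label{ss:strategy}
The only earlier proof of Theorem \ref{T:main} that we know of is that of \cite{MOW}, which
builds on \cite{CMOW,MOWc}. It constructs approximately harmonic coordinates, the proxy, by
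adding larger and larger scales to the drift. Each new scale then meets a proxy that oscillates
on all smaller scales, so that the errors are small only in a weak sense. Controlling them takes
a stream matrix, a flux corrector with its own SDE, fourth moments of the proxy, and a Gronwall
argument for the residuum with a sharp constant. A further SDE analysis compares the increments
of the proxy to $F$.

\medskip

We add the scales in the opposite order. Starting from a linear function at the scale
$\sqrt{1+T}$, we construct functions $v_s$ that are approximately harmonic for
$\lambda_s\Delta+\beta_s\cdot\nabla$. Here the drift $\beta_s$ contains the length scales above a
decreasing threshold $L_s$, and the diffusivity $\lambda_s$ stands in for the scales below. This
has two benefits.
\begin{itemize}
\item Each new scale meets a proxy that is smoother than itself. The errors are therefore small
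in $L^2(\mathbb{P})$ as they stand, and incompressibility alone puts them in divergence form
(Proposition \ref{P:res}).
\item On the scale $L_s$, the function $v_s$ is nearly affine, and its approximate slope is given
by the very matrix that appears in \eqref{main} (Lemmas \ref{L:mom} and \ref{L:GF}). Hence the
comparison of increments is just the fundamental theorem of calculus.
\end{itemize}

\medskip

Much is borrowed. The running diffusivity, the driver $d\phi$, the use of It\^o calculus in the
scale, the parity cancellation, and the plan of feeding a divergence-form residuum into an energy
estimate all come from \cite{CMOW,MOWc,MOW}. In fact, our final proxy is theirs: It is the same
series of iterated integrals, summed from the other end, just as a stochastic flow solves both a
forward and a backward equation \cite{Kunita}. Passing from coarse to fine scales with a
renormalized diffusivity is how Armstrong and Vicol \cite{AV} organize their discrete iteration.
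Our contribution is the observation that this order, combined with the pair of equations
\eqref{Gv} and the identity \eqref{calc}, removes all the steps of \cite{MOW} listed above.

\section{Scale-by-scale homogenization in reverse}\label{S:hom}

We fix $T>0$ and a unit vector $\xi\in\mathbb{R}^n$, and write $\|\cdot\|:=\E^{\frac12}|\cdot|^2$.
For a stationary field this norm does not depend on the point of evaluation, which we then omit.

\subsection{The driver $d\phi$}
Let $S:=\tau(T)$. For $s\in[0,S]$ define $\lambda_s$ and $L_s$ by
\begin{align*}
\lambda_s:=e^{S-s}=\sqrt{1+\varepsilon^2\ln L_s},\qquad\text{so that}\qquad
d\lambda=-\lambda\,ds,\quad ds=-\frac{\varepsilon^2}{2\lambda^2}\frac{dL}{L}.
\end{align*}
The pair $(\lambda_s,L_s)$ decreases from $(\lambda(T),\sqrt{1+T})$ to $(1,1)$. Changing
variables from $s$ to $L$, and using $\lambda\ge\lambda_s$ on $[0,s]$ and $\lambda\ge1$ on
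$[s,S]$, we get
\begin{align}\label{int}
\int_0^s\frac{ds'}{L_{s'}^2}\le\frac{\varepsilon^2}{4\lambda_s^2L_s^2}
\qquad\text{and}\qquad
\int_s^Sds'\,L_{s'}^2\le\frac{\varepsilon^2}{4}(L_s^2-1).
\end{align}
Now set
\begin{align*}
\beta_s:=b-b_{L_s}\qquad\text{and}\qquad\phi_s:=\int_0^s\frac{L^2}{\lambda}\,d\beta .
\end{align*}
In the filtration of $\beta$, both are continuous Gaussian martingales with independent
increments. From now on, $d$ denotes the It\^o differential in $s$. We have $\beta_S=b$, and by
\eqref{cov},
\begin{align}\label{bracket}
\|\beta_s\|^2=\frac{n\varepsilon^2}{4L_s^2},\qquad
d[\phi(x)\otimes\phi(y)]=L^2K\Big(\frac{x-y}{L}\Big)ds .
\end{align}
The kernel $K$ is divergence-free and satisfies $\Delta K=-K$ and $K(0)=\id$. Hence
\begin{align}\label{shell}
\nabla\cdot\beta=\nabla\cdot\phi=0,\qquad
d\beta=\frac{\lambda}{L^2}\,d\phi=-\lambda\Delta d\phi,
\end{align}
and, with both factors evaluated at the same point,
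\begin{align}\label{qv}
d[\phi_j\,\phi_k]=L^2\delta_{jk}ds,\quad
d[\partial_i\phi_j\,\partial_i\phi_k]=\delta_{jk}ds,\quad
d[\partial_m\partial_i\phi_j\,\partial_m\partial_i\phi_k]=\frac{\delta_{jk}}{L^2}ds .
\end{align}
Since $K$ is even, its derivatives of odd order vanish at the origin. By Gaussianity, for every
fixed $x$,
\begin{align}\label{parity}
\text{the process }\nabla\phi(x)\text{ is independent of the process }
(\beta,\phi,\nabla^2\phi)(x).
\end{align}

\subsection{The proxy $v$ and its approximate slope $G$}
We define a vector field $G_s$ and a scalar field $v_s$ by
\begin{align}\label{Gv}
dG_i=G_j\,\partial_id\phi_j,\quad G_{s=0}=\xi,\qquad\qquad
dv=G\cdot d\phi,\quad v_{s=0}=\xi\cdot x .
\end{align}
At each point $x$, this is a finite-dimensional linear SDE. The fields $G_s$ and $v_s-v_0$ are
stationary and smooth in $x$, they have moments of all orders, and \eqref{Gv} may be
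differentiated in $x$; see Appendix \ref{A:reg} for these routine facts. In particular, the
defect
\begin{align}\label{D}
D:=\nabla v-G\qquad\text{satisfies}\qquad dD_i=\partial_iG_j\,d\phi_j,\quad D_{s=0}=0 .
\end{align}

\begin{lemma}\label{L:mom}
For all $s\in[0,S]$ we have $\|G_s\|^2=e^s$ and
\begin{gather}
L_s^2\|\nabla G_s\|^2\le\frac{\varepsilon^2e^s}{4\lambda_s^2},\qquad
\|D_s\|^2\le\frac{\varepsilon^2e^s}{4\lambda_s^2},\qquad
L_s^2\|\beta_s\otimes G_s\|^2=\frac{n\varepsilon^2e^s}{4},\label{mom}\\
\|v_S-v_s\|^2\le\frac{\varepsilon^2}{4}\lambda(T)(L_s^2-1).\label{momv}
\end{gather}
\end{lemma}

\begin{proof}
It\^o's isometry and \eqref{qv} give $\frac{d}{ds}\|G\|^2=\|G\|^2$, and so $\|G_s\|^2=e^s$. Next,
\begin{align*}
d\partial_mG_i=\partial_mG_j\,\partial_id\phi_j+G_j\,\partial_m\partial_id\phi_j ,
\end{align*}
and the two terms have no covariation by \eqref{parity}. Hence
$\frac{d}{ds}\|\nabla G\|^2=\|\nabla G\|^2+L^{-2}e^s$, that is,
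$\|\nabla G_s\|^2=e^s\int_0^sds'L_{s'}^{-2}$. By \eqref{int}, this gives the first item in
\eqref{mom}. In the same way,
\begin{align*}
\|D_s\|^2=\int_0^sds'\,L_{s'}^2\|\nabla G_{s'}\|^2
\le\frac{\varepsilon^2}{4\lambda_s^2}\int_0^sds'\,e^{s'},\qquad
\|v_S-v_s\|^2=\int_s^Sds'\,L_{s'}^2e^{s'} ,
\end{align*}
which gives the second item and, by \eqref{int} and $e^S=\lambda(T)$, also \eqref{momv}. Finally,
$G_s(x)$ is a function of the process $\nabla\phi(x)$. By \eqref{parity} it is independent of
$\beta_s(x)$, so the third item follows from \eqref{bracket}.
\end{proof}

\subsection{The residuum}
We now show that $v_S$ is almost $\mathcal{L}$-harmonic.

\begin{proposition}\label{P:res}
There is a smooth stationary vector field $f$ such that
\begin{align}\label{res}
\mathcal{L}v_S=\xi\cdot\beta_0+\nabla\cdot f\qquad\text{and}\qquad
\|f\|^2\lesssim\varepsilon^2\lambda(T).
\end{align}
\end{proposition}

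\begin{proof}
\textit{Step 1 (It\^o's formula).} The field $R:=\lambda\Delta v+\beta\cdot\nabla v$ runs from
$R_0=\xi\cdot\beta_0$ to $R_S=\mathcal{L}v_S$. By the product rule,
\begin{align*}
dR=(\lambda\Delta+\beta\cdot\nabla)(G\cdot d\phi)+\nabla v\cdot d\beta
-\lambda\Delta v\,ds+d[\beta_i\,\partial_iv].
\end{align*}
The covariation is
\begin{align*}
d[\beta_i\,\partial_iv]\stackrel{\eqref{shell},\eqref{Gv}}{=}
\frac{\lambda}{L^2}\big(G_j\,d[\phi_i\,\partial_i\phi_j]+\partial_iG_j\,d[\phi_i\,\phi_j]\big)
\stackrel{\eqref{parity},\eqref{qv}}{=}\lambda\,\nabla\cdot G\,ds .
\end{align*}
It thus cancels the term $-\lambda\Delta v\,ds$ up to $-\lambda\nabla\cdot D\,ds$. Using
\eqref{shell} once more, we obtain
\begin{align}\label{dR}
dR=\nabla\cdot\big((G\cdot d\phi)\beta-\lambda D\,ds\big)
+\lambda\big(\Delta(G\cdot d\phi)-\nabla v\cdot\Delta d\phi\big).
\end{align}

\medskip

\textit{Step 2 (Divergence form).} For every smooth divergence-free vector field $\varphi$,
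\begin{align}\label{calc}
\Delta(G\cdot\varphi)-\nabla v\cdot\Delta\varphi
=\partial_i\big((\partial_iG_j+\partial_jG_i)\varphi_j-(\nabla\cdot G)\varphi_i
+D_j(\partial_j\varphi_i-\partial_i\varphi_j)\big).
\end{align}
Indeed, since $\nabla v=G+D$, the l.~h.~s.~equals
$\varphi\cdot\Delta G+2\partial_i\varphi_j\partial_iG_j-D\cdot\Delta\varphi$. Since
$\nabla\cdot\varphi=0$, the r.~h.~s.~equals
\begin{align*}
\varphi\cdot\Delta G
+\partial_i\varphi_j\big(\partial_iG_j+\partial_jG_i+\partial_jD_i-\partial_iD_j\big)
-D\cdot\Delta\varphi .
\end{align*}
The two agree because $\partial_j(G_i+D_i)=\partial_i(G_j+D_j)$. We insert \eqref{calc} with
$\varphi=d\phi$ into \eqref{dR} and integrate. This yields the identity in \eqref{res} with
\begin{align*}
f_i:=\int_0^S\Big(&\beta_iG_j\,d\phi_j
+\lambda(\partial_iG_j+\partial_jG_i)\,d\phi_j-\lambda(\nabla\cdot G)\,d\phi_i\\
&+\lambda D_j(\partial_jd\phi_i-\partial_id\phi_j)-\lambda D_i\,ds\Big).
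\end{align*}

\medskip

\textit{Step 3 (Estimate).} By It\^o's isometry and \eqref{qv},
\begin{align*}
\|f\|\lesssim\Big(\int_0^Sds\,\big(L^2\|\beta\otimes G\|^2+\lambda^2L^2\|\nabla G\|^2
+\lambda^2\|D\|^2\big)\Big)^{\frac12}+\int_0^Sds\,\lambda\|D\| .
\end{align*}
By \eqref{mom}, the first integrand is $\lesssim\varepsilon^2e^s$ and the second is
$\le\varepsilon e^{s/2}$. Therefore
$\|f\|\lesssim\varepsilon e^{S/2}=\varepsilon\sqrt{\lambda(T)}$.
\end{proof}

\section{Geometric Brownian motion on $\textbf{SL}(n)$}\label{S:F}

Comparing \eqref{B} with the definition of $\phi$, we see that
\begin{align}\label{reverse}
\nabla\phi_s(0)=B_S-B_{S-s}.
\end{align}

\begin{proof}[Proof of Lemma \ref{L:B}]
The process $B$ is continuous, centered, and Gaussian, and it has independent increments. Since
$S$ is arbitrary, \eqref{reverse} and \eqref{bracket} show that
\begin{align}\label{covB}
\frac{d}{d\tau}[B_{ij}\,B_{kl}]=-\partial_i\partial_kK_{jl}(0)
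=\frac{n}{n-1}\fint_{\mathbb{S}^{n-1}}d\theta\,\theta_i\theta_k(\delta_{jl}-\theta_j\theta_l).
\end{align}
This tensor is constant in $\tau$ and $\textbf{O}(n)$-invariant. Its contractions over $i=j$ and
over $j=k$ vanish, and its contraction over $j=l$ is $\delta_{ik}$.
\end{proof}

\begin{lemma}\label{L:GF}
For $s\in[0,S]$ we have $G_s(0)=F_{S-s,S}\,\xi$. In particular, $\E|F_{0,S}|^2=n\lambda(T)$.
\end{lemma}

\begin{proof}
Divide $[S-s,S]$ into $N$ equal intervals, and let $\delta_1B,\dots,\delta_NB$ be the increments
of $B$ over them, in increasing order of $\tau$. Consider
\begin{align*}
(\id+\delta_1B)(\id+\delta_2B)\cdots(\id+\delta_NB)\,\xi .
\end{align*}
Multiplied out from the left, this is the Euler approximation of $F_{S-s,S}$, applied to $\xi$.
Multiplied out from the right, it is the Euler approximation of $G_s(0)$, by \eqref{Gv} and
\eqref{reverse}. For an It\^o equation with Lipschitz coefficients, the Euler scheme converges in
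probability as $N\uparrow\infty$ \cite[Theorem 10.2.2]{KP}. Hence the two limits agree. The last
claim follows by summing $\|G_S\|^2=\lambda(T)$ over $\xi$ in an orthonormal basis.
\end{proof}

The next lemma is needed only for Theorem \ref{T:inter}.

\begin{lemma}\label{L:lognormal}
Let $\hat x$ be a unit vector, $\tau\ge0$, and $Y:=|F_{0,\tau}^\dagger\hat x|^2$. Then
\begin{align}\label{tail}
\E Y=e^\tau\qquad\text{and}\qquad
\E\,Y I\big(Y\ge e^{\frac{n+4}{n+2}\tau}\big)\ge\tfrac12e^\tau .
\end{align}
\end{lemma}

\begin{proof}
The vector $y:=F^\dagger_{0,\tau}\hat x$ never vanishes and solves $dy_j=y_i\,dB_{ij}$. By Lemma
\ref{L:B}, $d|y|^2=|y|^2d\tau+2y_iy_j\,dB_{ij}$. By \eqref{covB}, the martingale part has
quadratic variation
\begin{align*}
4|y|^4\frac{n}{n-1}\fint_{\mathbb{S}^{n-1}}d\theta\,(\theta_1^2-\theta_1^4)\,d\tau
=4|y|^4\frac{n}{n-1}\Big(\frac1n-\frac{3}{n(n+2)}\Big)d\tau=\frac{4}{n+2}|y|^4d\tau .
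\end{align*}
By It\^o's formula and L\'evy's characterization, $\ln Y$ is therefore Gaussian with mean
$\frac{n}{n+2}\tau$ and variance $\frac{4}{n+2}\tau$. This gives $\E Y=e^\tau$. Under the
probability measure $e^{-\tau}Y\,d\mathbb{P}$, the variable $\ln Y$ is Gaussian with mean
$\frac{n+4}{n+2}\tau$, which gives the second claim.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textit{Step 1 (Energy estimate).} We claim that the stationary field $w:=\xi\cdot u-v_S$
satisfies
\begin{align}\label{energy}
\fint_0^Tdt\,\|\nabla w(t)\|^2\lesssim\varepsilon^2\lambda(T).
\end{align}
By \eqref{pde} and \eqref{res}, we have $\partial_tw=\mathcal{L}w+\xi\cdot\beta_0+\nabla\cdot f$
and $w(0)=v_0-v_S$. We multiply by $2w$, and use $\nabla\cdot b=0$ and
$-2\nabla w\cdot f\le|\nabla w|^2+|f|^2$:
\begin{align*}
\partial_tw^2+|\nabla w|^2\le\Delta w^2+\nabla\cdot(w^2b+2wf)+|f|^2+2w\,\xi\cdot\beta_0 .
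\end{align*}
Integrate this over $(0,t)$ and against a smooth, compactly supported probability density in
$x$. Move the derivatives in the first two r.~h.~s.~terms onto the density, and take the
expectation. These two terms then drop out, because $w^2$ and $w^2b+2wf$ are stationary and
integrable (Appendix \ref{A:reg}). With $M:=\sup_{t\le T}\|w(t)\|<\infty$ we obtain for $t\le T$
\begin{align*}
\|w(t)\|^2+\int_0^tdt'\,\|\nabla w(t')\|^2\le Q:=\|v_S-v_0\|^2+T\|f\|^2+2T\|\beta_0\|M .
\end{align*}
In particular $M^2\le Q$, so that $2T\|\beta_0\|M\le2T^2\|\beta_0\|^2+\frac12Q$. Since
$L_0^2=1+T$, this gives
\begin{align*}
Q\le2\|v_S-v_0\|^2+2T\|f\|^2+4T^2\|\beta_0\|^2
\stackrel{\eqref{momv},\eqref{res},\eqref{bracket}}{\lesssim}\varepsilon^2\lambda(T)\,T ,
\end{align*}
and \eqref{energy} follows.

\medskip

\textit{Step 2 (Increments).} Choose $s\in[0,S]$ with $L_s^2=1+\min\{|x|^2,T\}$, which means
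$S-s=\min\{\tau(|x|^2),\tau(T)\}$. By Lemma \ref{L:GF},
$x\cdot G_s(0)=\xi\cdot F^\dagger_{\tau(|x|^2),\tau(T)}x$. Writing
$\xi\cdot u=(v_S-v_s)+w+v_s$ and $\nabla v_s=D_s+G_s$, we find
\begin{multline*}
\xi\cdot\big(u(x,t)-u(0,t)-F^\dagger_{\tau(|x|^2),\tau(T)}x\big)
=(v_S-v_s)(x)-(v_S-v_s)(0)\\
+\int_0^1d\rho\;x\cdot\big(\nabla w(\rho x,t)+D_s(\rho x)+G_s(\rho x)-G_s(0)\big).
\end{multline*}
By stationarity, the $\|\cdot\|$-norm of the r.~h.~s.~is at most
\begin{align*}
2\|v_S-v_s\|+|x|\big(\|\nabla w(t)\|+\|D_s\|+|x|\|\nabla G_s\|\big).
\end{align*}
Either $|x|\le L_s$, or else $s=0$ and $\nabla G_s=0$. In both cases
$|x|\|\nabla G_s\|\le L_s\|\nabla G_s\|$. By Lemma \ref{L:mom} and $L_s^2-1\le|x|^2$, the last
display is therefore at most
\begin{align*}
|x|\big(\|\nabla w(t)\|+2\varepsilon\sqrt{\lambda(T)}\big).
\end{align*}
We square, average in $t$ with the help of \eqref{energy}, and sum over $\xi$ in an orthonormal
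basis. Together with $\E|F_{0,\tau(T)}|^2=n\lambda(T)$ from Lemma \ref{L:GF}, this is
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inter}]
Let $Y:=|x|^{-2}|F^\dagger_{\tau(|x|^2),\tau(T)}x|^2$. As $B$ has stationary increments, Lemma
\ref{L:lognormal} applies to $Y$ with $e^\tau=r$. Since $\lambda(T)\le\lambda(|x|^2)r$, Theorem
\ref{T:main} and the triangle inequality in $L^2(0,T)$ give
\begin{align*}
\|\sqrt Z-\sqrt Y\|\le\delta\sqrt r\qquad\text{with}\qquad
\delta\lesssim\varepsilon\sqrt{\lambda(|x|^2)} .
\end{align*}
By assumption we may take $\delta\le\frac15$. As $\|\sqrt Y\|=\sqrt r$, the first item in
\eqref{inter} follows.

\medskip

Now let $\alpha:=\frac{n+4}{n+2}$ and $A:=\{Y\ge r^\alpha\}$. By \eqref{tail},
$\|\sqrt Z\,I(A)\|\ge(\frac{1}{\sqrt2}-\frac15)\sqrt r\ge\frac12\sqrt r$. By Markov's inequality,
$\mathbb{P}(A)\le r^{1-\alpha}$. H\"older's inequality then gives
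\begin{align*}
\Big(\frac r4\Big)^p\le\big(\E ZI(A)\big)^p\le\mathbb{P}(A)^{p-1}\,\E Z^p
\le r^{(1-\alpha)(p-1)}\,\E Z^p ,
\end{align*}
which is the second item in \eqref{inter}.
\end{proof}

\appendix

\section{Qualitative regularity and integrability}\label{A:reg}

The constants in this appendix may depend on all parameters; they play no role above.

\medskip

\textit{The proxy.} Fix a ball $U$ and an integer $m>\frac n2$, so that the Hilbert space
$H^m(U)$ is an algebra. All derivatives of $K$ are bounded. Hence, by \eqref{bracket} and
Kolmogorov's criterion, $\beta$ and $\phi$ are continuous Gaussian martingales in $H^{m+1}(U)$,
with deterministic brackets that are Lipschitz in $s$. The equation for $G$ in \eqref{Gv} is then
a linear SDE with bounded coefficient in $H^m(U)$. Picard iteration and the
Burkholder--Davis--Gundy inequality give a unique solution, with moments of all orders.
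Derivatives and point evaluations are bounded linear maps on these spaces for $m$ large, and so
they commute with stochastic integrals. As $U$ and $m$ are arbitrary, $G$, $v$, $D$, and $f$ are
smooth in $x$, have moments of all orders, and obey the differentiated equations used above. By
uniqueness, shifting $b$ shifts $G$, $v-v_0$, $D$, and $f$, so these fields are jointly
stationary with $b$.

\medskip

\textit{The expected position.} By Sobolev's embedding, $\sup_{[0,1]^n}|b|$ has moments of all
orders. Summing over unit cubes, we see that the same holds for
$\kappa:=\sup_y(1+|y|)^{-1/2}|b(y)|$. Thus $b$ is smooth and grows sublinearly, so that $X$ does
not explode and $u$ is a classical solution of \eqref{pde}. The field $u-x$ is jointly stationary
with $b$. For the particle started at the origin, \eqref{sde} shows that $X^*:=\sup_{t\le T}|X_t|$
satisfies $X^*\le T\kappa(1+X^*)^{1/2}+\sqrt2\sup_{t\le T}|W_t|$, and therefore
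\begin{align*}
X^*\le1+T^2\kappa^2+2\sqrt2\sup_{t\le T}|W_t| .
\end{align*}
Consequently $u-x$, and with it $w$, has moments of all orders, uniformly in $t\le T$.

\end{document}
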